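\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.6cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
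\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[M\"obius sums and irreducible polynomials in small boxes]
{M\"obius sums and irreducible polynomials in small boxes over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving in the sum of the M\"obius function over the monic
polynomials of degree $d$ in $\F_p[X]$ whose coefficients lie in an arbitrary
cube of side $p^\gamma$, for every $\gamma>\frac12-\frac1{d+1}$. Fouvry,
Shparlinski and Xi (2026) required $\gamma>\frac12-\frac1{2(d^2+1)}$. For
trinomials we reach $\gamma>\frac13$ in every degree. In the same ranges we give
asymptotic formulas for the number of irreducible polynomials, and for every other
factorisation type, assuming for trinomials that the exponents are coprime. The
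proofs run Burgess's method in the space of critical values of the polynomial.
\end{abstract}

\keywords{Geometric M\"obius function, character sum, discriminant, critical
value, irreducible polynomial}
\subjclass[2020]{11L40, 11T06}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Motivations and backgrounds}
Let $p$ be an odd prime. The M\"obius function of a monic $f\in\F_p[X]$ is
$\mu_p(f)=(-1)^s$ if $f$ is a product of $s$ distinct monic irreducible
polynomials, and $\mu_p(f)=0$ if $f$ is not square-free. We look for cancellation in
\[
\fM(\cF)=\sum_{f\in\cF}\mu_p(f)
\]
when the degree $d\ge2$ is fixed, $p$ is large, and the coefficients are confined
to short intervals. For an integer $1\le H\le p$, arbitrary integers
$N_1,\ldots,N_d$ and a fixed $k$ with $1\le k<d$, the two families in $\F_p[X]$
that we treat are
\begin{align}
\cG&=\{X^d+a_1X^{d-1}+\cdots+a_d:~N_j<a_j\le N_j+H,\ 1\le j\le d\},\label{eq:G}\\
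\cT&=\{X^d+aX^k+b:~N_1<a\le N_1+H,\ N_2<b\le N_2+H\}.\label{eq:T}
\end{align}

Such sums appear in the work of Dietmann, Ostafe and Shparlinski~\cite{DOS24}.
The completion method handles $H>p^{1/2+\varepsilon}$. This barrier was recently
passed by Fouvry, Shparlinski and Xi~\cite[Theorems~1.1 and~1.2]{FSX26}, who save
a power of $p$ for $H=p^\gamma$ with
\begin{equation}\label{eq:FSX}
\gamma>\frac12-\frac1{2(d^2+1)}\quad\text{for }\cG,\qquad
\gamma>\frac12-\frac{e}{2(2d+e)}\quad\text{for }\cT,
\end{equation}
where $e=\gcd(d,k)$. They also observe that for even $e$ Burgess's bound treats
$\cT$ when $\gamma>1/4$. We know of no wider ranges.

\subsection{Bounds for M\"obius sums and factorisation types}
Our main result enlarges the gain over the exponent $1/2$ from order $d^{-2}$ to
order $d^{-1}$.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and
\[
\frac12-\frac1{d+1}<\gamma<1.
\]
There is $\delta=\delta(d,\gamma)>0$ such that every family~\eqref{eq:G} with
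$H\ge p^\gamma$ satisfies
\[
\fM(\cG)\ll_{d,\gamma}H^dp^{-\delta}.
\]
\end{theorem}

The two thresholds compare as follows.
\[
\begin{array}{c|ccccc}
d&2&3&4&5&10\\ \hline
\text{range~\eqref{eq:FSX}}&2/5&9/20&8/17&25/52&50/101\\
\text{Theorem~\ref{thm:general}}&1/6&1/4&3/10&1/3&9/22
\end{array}
\]

The threshold for $\cT$ in~\eqref{eq:FSX} is at least $2/5$, and it tends to $1/2$
as $d/e$ grows. We replace it by an absolute constant.

\begin{theorem}\label{thm:trinomial}
Let $d>k\ge1$ and $1/3<\gamma<1$. There is $\delta=\delta(\gamma)>0$ such that
every family~\eqref{eq:T} with $H\ge p^\gamma$ satisfies
\[
\fM(\cT)\ll_{d,\gamma}H^2p^{-\delta}.
\]
\end{theorem}

The method detects more than the parity of the number of factors. For a partition
$\lambda$ of $d$, let $\pi(\cF;\lambda)$ count the square-free $f\in\cF$ for which
the degrees of the irreducible factors are the parts of $\lambda$. Let
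$c(\lambda)$ be the proportion of permutations with cycle type $\lambda$ in the
symmetric group $S_d$.

\begin{theorem}\label{thm:types}
Let $\lambda$ be a partition of $d$. Under the hypotheses of
Theorem~\ref{thm:general},
\[
\pi(\cG;\lambda)=c(\lambda)H^d+O(H^dp^{-\delta}).
\]
Under the hypotheses of Theorem~\ref{thm:trinomial}, and if $\gcd(d,k)=1$,
\[
\pi(\cT;\lambda)=c(\lambda)H^2+O(H^2p^{-\delta}).
\]
Here $\delta>0$ and the implied constants depend only on $d$ and $\gamma$.
In particular, the proportion of irreducible polynomials in either family is
$1/d+O(p^{-\delta})$.
\end{theorem}

Irreducible polynomials in boxes were counted by Shparlinski~\cite{Shp91,Shp11}
and by Kurlberg and Rosenzweig~\cite{KR21}. Each of these results needs a side
longer than $p^{1/2}$; see the account in~\cite[Section~1.6]{FSX26}.
Theorem~\ref{thm:types} appears to be the first asymptotic formula in general
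degree in which all sides may be shorter.

\subsection{The approach via critical values}
Stickelberger's formula turns $\mu_p(f)$ into the Legendre symbol of $\Disc(f)$.
Arguments of Burgess type attach very short sums to many points of an auxiliary
space. They succeed when the number of these points exceeds the square root of the
size of the space. In~\cite{FSX26} the dilation symmetry of the discriminant is
used through the shifts $a_j\mapsto a_j+u_jv^j$. These force $v\le H^{1/d}$, so
that $H^{d+1/d}$ is compared with $p^{d/2}$.

We keep the idea of using dilations, but move only the constant term, by
$f\mapsto f+uv$. This has three advantages.
\begin{itemize}
\item The factor $v$ is removed on dilating $X$ by a $d$-th root of $v$
\emph{modulo $p$}. This root need not be small, so $v$ may be almost as large as $H$.
\item Adding a constant commutes with the translations $X\mapsto X+\beta$, which
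preserve the discriminant. This lowers the dimension of the auxiliary space to $d-1$.
\item The $d-1$ critical values of $f$ serve as coordinates on this space, up to
bounded multiplicity. In these coordinates the complete sums are coefficients of
Dirichlet $L$-functions over $\F_p[T]$, and Weil's theorem gives square-root
cancellation.
\end{itemize}
We thus compare $H^{d+1}$ with $p^{(d-1)/2}$.

Varying the constant term is a familiar device for complete sums; see Carmon and
Rudnick~\cite{CR14} and~\cite{KR21}. The map from a polynomial to its critical
values is the Lyashko--Looijenga map~\cite{Lo74}. For
Theorems~\ref{thm:trinomial} and~\ref{thm:types} we replace the $L$-functions by
the moment method of Xu~\cite{Xu20}, who credits its key step to Larsen. That
method has also been applied to general trace functions by Fouvry, Kowalski,
Michel and Sawin~\cite{FKMS25}.

\subsection{Background on character sums}
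For a non-trivial character $\chi$ modulo $p$ and a fixed integer $r\ge1$,
Burgess's bound~\cite{Bu62} reads
\begin{equation}\label{eq:Burgess}
\Bigl|\sum_{N<c\le N+H}\chi(c)\Bigr|\le H^{1-\frac1r}p^{\frac{r+1}{4r^2}+o(1)}.
\end{equation}
Heath-Brown~\cite{HB13} introduced mean values of these sums over disjoint
intervals. Shao~\cite{Sha15} showed that the $2r$-th power of the right side
of~\eqref{eq:Burgess} bounds the entire $2r$-th moment when $H\ge p^{1/(2r)}$.
In Section~\ref{sec:grouping} we adapt his Fourier argument to several dimensions.
For $d=2$ our sum is a linear character sum over a union of intervals, so that
case of Theorem~\ref{thm:general} can also be deduced from~\cite{Sha15} and
Lemma~\ref{lm:congruence} below.

In several variables, Pierce and Xu~\cite{PX20} treat homogeneous polynomials.
Chu~\cite{Chu26} treats inhomogeneous ones whose number of variables is
exponentially large in the degree. Neither result covers the monic discriminant,
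which has $d$ variables and degree $2d-2$.

\subsection{New results about character sums}
Put
\[
\fS_\chi(\cF)=\sum_{f\in\cF}\chi(\Disc(f)),
\]
and let $\theta_2=1/3$ and $\theta_d=1/2$ for $d\ge3$.

\begin{theorem}\label{thm:cube}
Fix integers $r\ge d\ge2$. If $p^{\frac{d-1}{2r}}\le H\le p^{\theta_d}$, then
\begin{equation}\label{eq:cube}
|\fS_\chi(\cG)|\le H^{d-\frac{d+1}{2r}}p^{\frac{(d-1)(r+1)}{4r^2}+o(1)},
\end{equation}
uniformly in $N_1,\ldots,N_d$ and in the non-trivial character $\chi$ modulo $p$.
\end{theorem}

The same argument gives a mean value theorem in which only the constant term
runs over an interval.

\begin{theorem}\label{thm:mean}
Fix integers $r\ge d\ge2$. Let $\cA$ be a set of monic polynomials of degree $d$
over $\F_p$ such that $f(X+\beta)-g(X)$ is non-constant for all distinct
$f,g\in\cA$ and all $\beta\in\F_p$. If $H$ is an integer with
$p^{\frac{d-1}{2r}}\le H\le p^{1/2}$, then
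\[
\sum_{f\in\cA}\Bigl|\sum_{c=1}^H\chi(\Disc(f+c))\Bigr|^{2r}
\le H^{2r-2}p^{\frac{d-1}2+\frac{d-1}{2r}+o(1)},
\]
uniformly in $\cA$ and in the non-trivial character $\chi$ modulo $p$.
\end{theorem}

We next turn to characters $\phi$ of $S_d$. For a square-free monic polynomial $f$
of degree $d$ over a finite field, let $\phi(f)$ be the value of $\phi$ at the
permutation of the roots induced by Frobenius. Put $\phi(f)=0$ if $f$ is not
square-free, and write $\fS_\phi(\cF)=\sum_{f\in\cF}\phi(f)$. Note that
$\mu_p(f)=(-1)^d\sgn(f)$.

\begin{theorem}\label{thm:artin}
Let $\phi$ be a non-trivial irreducible character of $S_d$.
\begin{itemize}
\item[(i)] If $r\ge d$ is a fixed multiple of $d-1$ and
$p^{\frac{d-1}{2r}}\le H\le p^{\theta_d}$, then the bound~\eqref{eq:cube} holds for
$\fS_\phi(\cG)$.
\item[(ii)] Suppose that $\phi=\sgn$ or $\gcd(d,k)=1$. If $r\ge2$ is a fixed even
integer and $p^{1/r}\le H\le p^{1/2}$, then
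\[
|\fS_\phi(\cT)|\le H^{2-\frac3{2r}}p^{\frac{r+1}{2r^2}+o(1)}.
\]
\end{itemize}
\end{theorem}

Theorems~\ref{thm:general}--\ref{thm:types} are derived from these bounds in
Section~\ref{sec:derive}.

\subsection{Comments}
Unlike the bounds of~\cite{FSX26}, Theorems~\ref{thm:cube} and~\ref{thm:mean} do
not depend on the order of $\chi$. Their proofs, and hence that of
Theorem~\ref{thm:general}, use no stratification.

One expects Theorem~\ref{thm:general} to hold for every $\gamma>0$, and a natural
goal is Burgess's range $\gamma>1/4$ in every degree. We attain that range only
for $d\le3$, and our threshold still tends to $1/2$ as $d$ grows.

On the other hand, the exponent $(d-1)/2$ in Theorem~\ref{thm:mean} cannot be
lowered in general. Let $d$ be odd and $\chi$ quadratic. Let $\cA$ consist of the
$f$ with $f(0)=0$ and $f'=dR^2$, where $R$ is monic of degree $(d-1)/2$ and its
roots have sum zero. These $p^{(d-3)/2}$ polynomials satisfy the hypothesis of the
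theorem. By~\eqref{eq:discP} below, $\Disc(f+T)$ is a constant times a square, so
each inner sum has size $H+O(1)$. For $H=\lfloor p^{1/2}\rfloor$ the left side is
therefore $\gg H^{2r-2}p^{(d-1)/2}$.

\subsection{Notation and conventions}
Implied constants, and the rate at which $o(1)$ tends to zero as $p\to\infty$, may
depend on $d$, $r$ and $\gamma$ only. We always take $p$ large in terms of these
parameters, and $q$ denotes a power of $p$. We write $\e(x)=\exp(2\pi ix)$,
$\|x\|$ for the distance from $x$ to $\Z$, and $\sharp\cA$ for the cardinality of
$\cA$. The norm $\|\cdot\|_2$ is taken with respect to counting measure.

\section{Preliminaries}

\subsection{Discriminants and critical values}
For monic $f\in\F_p[X]$ of degree $d$, Stickelberger's formula (see~\cite{Sw62})
states that
\begin{equation}\label{eq:Stick}
(-1)^d\mu_p(f)=\sgn(f)=\Bigl(\frac{\Disc(f)}p\Bigr).
\end{equation}

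For monic $f\in\F_q[X]$ of degree $d$, let $\xi_1,\ldots,\xi_{d-1}$ be the roots of
$f'$, with multiplicity, and put
\[
P_f(T)=\prod_{i=1}^{d-1}(T+f(\xi_i))\in\F_q[T].
\]
Evaluating the resultant of $f+T$ and $f'$ on the roots of $f'$ gives
\begin{equation}\label{eq:discP}
\Disc(f+T)=(-1)^{d(d-1)/2}d^dP_f(T).
\end{equation}
We call the roots of $P_f$ the \emph{branch points} of $f$. Since $p>d$, a root of
$f+t$ of multiplicity $m$ is a root of $f'$ of multiplicity $m-1$. Hence
\begin{equation}\label{eq:ord}
\mathrm{ord}_{T=t}P_f=d-\sharp\{x\in\overline\F_p:~f(x)+t=0\}.
\end{equation}
For $f=X^d+aX^k+b$, the formula for the discriminant of a
trinomial~\cite[Theorem~2]{Sw62} gives
\begin{equation}\label{eq:Ptri}
P_f(T)=(T+b)^{k-1}\bigl((T+b)^{(d-k)/e}-\kappa a^{d/e}\bigr)^e,
\end{equation}
where $e=\gcd(d,k)$ and $\kappa\in\F_p^\times$ does not depend on $a$ or $b$.

A monic polynomial of degree $d$ is \emph{depressed} if its coefficient of
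$X^{d-1}$ vanishes. The next lemma is classical over $\C$ (see~\cite{Lo74}), and we
include a proof in our setting.

\begin{lemma}\label{lm:LL}
For any $P\in\overline\F_p[T]$, there are $O(1)$ depressed
$f\in\overline\F_p[X]$ of degree $d$ with $P_f=P$.
\end{lemma}

\begin{proof}
Write $f=X^d+a_2X^{d-2}+\cdots+a_d$ and $P_f=T^{d-1}+c_1T^{d-2}+\cdots+c_{d-1}$.
By~\eqref{eq:discP}, $c_i$ is a polynomial in $a_2,\ldots,a_d$ of degree at most
$2d-2$. It is homogeneous of weight $id$ when $a_j$ is given weight $j$.

If all $c_i$ vanish at $f$, then~\eqref{eq:ord} with $t=0$ shows that $f$ has just
one distinct root, so $f=X^d$. By the Nullstellensatz, the ideal
$(c_1,\ldots,c_{d-1})$ contains all monomials of sufficiently large weight.
Induction on the weight shows that the remaining monomials generate
$\overline\F_p[a_2,\ldots,a_d]$ as a module over
$\overline\F_p[c_1,\ldots,c_{d-1}]$. So the fibres of $f\mapsto P_f$ are finite, and
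B\'ezout's inequality bounds their size by $(2d-2)^{d-1}$.
\end{proof}

\subsection{Monodromy}
Let $G_f\subseteq S_d$ be the Galois group of $f(X)+T$ over $\overline\F_p(T)$. It
is transitive. The splitting field is tamely ramified, and unramified at every
finite point other than the branch points. Inertia at $t$ is generated by a
permutation whose cycle lengths are the multiplicities of the roots of $f+t$.
By~\eqref{eq:ord}, this permutation is odd exactly when $t$ has odd multiplicity
in $P_f$, and it is a transposition when $t$ is a simple root of $P_f$.

The following facts are well known.

\begin{lemma}\label{lm:Sd}
We have $G_f=S_d$ if $P_f$ is square-free, and also if $f=X^d+aX^k+b$ with
$a\ne0$ and $\gcd(d,k)=1$.
\end{lemma}

\begin{proof}
In both cases $P_f$ has a simple root, so $G_f$ contains a transposition. It
suffices to show that $G_f$ is primitive. Otherwise L\"uroth's theorem gives
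$f=g\circ h$ with polynomials $g,h$ of degree at least $2$. If $g'(\beta)=0$, then
$(h-\beta)^2$ divides $f-g(\beta)$, so $-g(\beta)$ is a multiple root of $P_f$
by~\eqref{eq:ord}. This settles the first case.

In the second case~\eqref{eq:Ptri} forces $g(\beta)=b$. Then $(h-\beta)^2$ divides
$X^k(X^{d-k}+a)$, so $h-\beta$ is a monomial. Thus $\deg h$ divides both $d$ and
$k$, a contradiction.
\end{proof}

\subsection{Complete sums and stratification}
We use Weil's Riemann hypothesis for curves in two standard forms;
see~\cite[Chapters~4 and~9]{Ro02}.

\begin{lemma}\label{lm:Weil}
{\rm(i)} If $\Psi$ is a non-principal Dirichlet character of $\F_p[T]$ to a modulus
of degree $m$, then
\[
\Bigl|\sum_{P\text{ monic},\ \deg P=n}\Psi(P)\Bigr|\le\binom{m-1}{n}p^{n/2}.
\]

{\rm(ii)} Let $\varrho$ be a complex representation of the group of a finite, tamely
ramified Galois extension of $\F_q(T)$, unramified outside $\infty$ and a finite set
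$B\subseteq\overline\F_q$. If the geometric Galois group fixes no non-zero vector, then
\[
\sum_{t\in\F_q\setminus B}\mathrm{tr}\,\varrho(\mathrm{Frob}_t)
\ll(\sharp B+1)(\dim\varrho)\,q^{1/2}.
\]
\end{lemma}

The sum in (i) is the $n$-th coefficient of the $L$-function of $\Psi$. This is a
polynomial of degree at most $m-1$ whose inverse roots have modulus at most $p^{1/2}$.

The next two lemmas are needed only for Theorem~\ref{thm:artin}. The first is due
to Xu~\cite[Theorem~3.5]{Xu20}.

\begin{lemma}\label{lm:Xu}
Let $\cX$ be a smooth irreducible variety over $\F_p$. Let
$F_q:\cX(\F_q)\to\C$ be a sum, with signs, of the trace functions of finitely many
lisse $\ell$-adic sheaves on $\cX$, each pure of integer weight, of total rank at
most $C$. For each integer $w$, either $|F_q(x)|\le Cq^{(w-1)/2}$ for all $q$ and
$x$, or
\[
\limsup_{q\to\infty}\ q^{-\dim\cX-ws}\sum_{x\in\cX(\F_q)}|F_q(x)|^{2s}>0
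\qquad\text{for all integers }s\ge1.
\]
\end{lemma}

For the second, see~\cite{Xu20} or~\cite[Lemma~2.8]{FSX26}.

\begin{lemma}\label{lm:grid}
Let $\cX\subseteq\A^m_{\F_p}$ be a closed subscheme of dimension at most $D$, the
degrees of whose irreducible components have sum at most $C$. Then
$\sharp(\cX(\F_p)\cap\cU^m)\le C(\sharp\cU)^D$ for every non-empty $\cU\subseteq\F_p$.
\end{lemma}

\subsection{Counting solutions to a quadratic congruence}
The following bound shows that, on average, a polynomial in $\cG$ has few
translates in $\cG$.

\begin{lemma}\label{lm:congruence}
Let $\cI$ be a set of $H\le p^{1/2}$ consecutive integers. The congruence
\[
(d-1)(a^2-\tilde a^2)\equiv2dc\pmod p,\qquad a,\tilde a\in\cI,\quad|c|\le H,
\]
has $O(H\log p)$ solutions.
\end{lemma}

\begin{proof}
The pair $(a,\tilde a)$ determines $c$. Put $x=a-\tilde a$. There are $H$ solutions
with $x=0$. Fix $x$ with $0<|x|<H$ and write
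\[
(d-1)x(2\tilde a+x)-2dc=mp.
\]
As $\tilde a$ and $c$ vary, the left side stays in an interval of length
$O(H^2)=O(p)$. So $m$ takes $O(1)$ values. Each of them confines $\tilde a$ to an
interval of length $O(H/|x|)$. Summing over $x$ proves the lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm:cube} and~\ref{thm:mean}}

\subsection{Amplification via shifts of the constant term}
We set up the argument so that it also serves for Theorem~\ref{thm:artin}. Let
$J\subseteq\{1,\ldots,d\}$ contain $d$, put $n=\sharp J$, and let $Y\cong\A^n$ be the
space of polynomials
\[
X^d+\sum_{j\in J}a_jX^{d-j}.
\]
It is stable under adding constants and under the dilations
$\tau_\alpha f(X)=\alpha^{-d}f(\alpha X)$.

Consider a function $K:Y(\F_p)\to\C$ with the following two properties.
\begin{itemize}
\item[(D)] For each $\alpha\in\F_p^\times$ there is $\eta_\alpha\in\C$ with
$|\eta_\alpha|=1$ such that $K(\tau_\alpha f)=\eta_\alpha K(f)$ for all $f$.
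\item[(M)] For every set $\cU\subseteq\F_p$ of cardinality $U\ge p^{n/(2r)}$ and all
complex $\varepsilon_u$ with $|\varepsilon_u|\le1$,
\[
\sum_{f\in Y(\F_p)}\Bigl|\sum_{u\in\cU}\varepsilon_uK(f+u)\Bigr|^{2r}\ll U^{2r}p^{n/2}.
\]
\end{itemize}
Put
\[
Z(f)=\sum_{c=1}^HK(f+c).
\]
For a weight $w:Y(\F_p)\to[0,\infty)$ define
\[
E=\sum_f\sum_{|c|\le H}w(f)w(f+c),\qquad E^*=\sum_f\sum_{c\in\F_p}w(f)w(f+c).
\]

\begin{proposition}\label{prop:amp}
Assume {\rm(D)} and {\rm(M)}, and let $H$ be an integer with
$p^{n/(2r)}\le H\le p^{1/2}$. Then
\begin{equation}\label{eq:amp}
\sum_{f\in Y(\F_p)}w(f)|Z(f)|^r
\le H^{r-1}p^{\frac{n(r+1)}{4r}+o(1)}\Bigl(E+\frac{H^2}pE^*\Bigr)^{1/2}.
\end{equation}
In particular, if no two distinct elements of $\cA\subseteq Y(\F_p)$ differ by a
constant, then
\begin{equation}\label{eq:ampmean}
\sum_{f\in\cA}|Z(f)|^{2r}\le H^{2r-2}p^{\frac{n(r+1)}{2r}+o(1)}.
\end{equation}
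\end{proposition}

To get~\eqref{eq:ampmean} from~\eqref{eq:amp}, take $w=|Z|^r$ on $\cA$ and $w=0$
elsewhere. Then $E$, $E^*$ and the left side of~\eqref{eq:amp} all equal
$\sum_{f\in\cA}|Z(f)|^{2r}$. We now prove~\eqref{eq:amp}.

Let
\[
U=\lceil p^{n/(2r)}\rceil\le H,\qquad V=\lfloor H/U\rfloor\ge H/(2U).
\]
The $d$-th powers have index at most $d$ in $\F_p^\times$. So there are
$\omega\in\F_p^\times$ and $\cV\subseteq\{1,\ldots,V\}$ with $\sharp\cV\ge V/d$ such
that every $v\in\cV$ can be written in $\F_p$ as $v=\omega\alpha_v^d$. Then
\begin{equation}\label{eq:shift}
\tau_{\alpha_v}(g+uv)=\tau_{\alpha_v}g+\omega u.
\end{equation}

Define
\[
M(g)=\max_{\cI}\Bigl|\sum_{u\in\cI}K(g+\omega u)\Bigr|,
\]
where $\cI$ runs over the subintervals of $\{1,\ldots,U\}$. Fourier inversion of the
indicator function of $\cI$ gives
\[
M(g)\le\int_0^1\min\{U,\|\vartheta\|^{-1}\}
\Bigl|\sum_{u=1}^U\e(u\vartheta)K(g+\omega u)\Bigr|\,d\vartheta.
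\]
By Minkowski's inequality and (M),
\begin{equation}\label{eq:max}
\sum_{g\in Y(\F_p)}M(g)^{2r}\ll U^{2r}p^{n/2}(\log p)^{2r}.
\end{equation}

For $1\le u\le U$ and $v\in\cV$ we have $1\le uv\le H$, and so
\[
Z(f)=\sum_{\substack{|c|<H\\ 1\le c+uv\le H}}K(f+c+uv).
\]
We average over $u$ and $v$. For fixed $c$ and $v$, the admissible $u$ form an
interval. Hence (D) and~\eqref{eq:shift} give
\[
|Z(f)|\le\frac1{U\,\sharp\cV}\sum_{v\in\cV}\sum_{|c|<H}M(\tau_{\alpha_v}(f+c)),
\]
and H\"older's inequality yields
\begin{equation}\label{eq:holder}
|Z(f)|^r\ll\frac{H^{r-1}}{U^rV}\sum_{v\in\cV}\sum_{|c|<H}M(\tau_{\alpha_v}(f+c))^r.
\end{equation}

\subsection{Grouping variables}\label{sec:grouping}
Let $L=\lfloor p/(2H)\rfloor$ and consider the Fej\'er kernel
\[
\psi(c)=\Bigl|\frac1L\sum_{l=0}^{L-1}\e(lc/p)\Bigr|^2
=\frac1{L^2}\sum_{|l|<L}(L-|l|)\,\e(lc/p).
\]
It satisfies $\psi(c)\ge4/\pi^2$ for $|c|\le H$, and $\psi(c)\ll(1+|c|/H)^{-2}$ for
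$|c|<p/2$. Put
\[
\nu(g)=\sum_{c\in\F_p}\psi(c)w(g-c),\qquad
\sigma(g)=\sum_{v\in\cV}\nu(\tau_{\alpha_v}^{-1}g).
\]
From~\eqref{eq:holder}, Cauchy's inequality and~\eqref{eq:max} we obtain
\begin{equation}\label{eq:cauchy}
\sum_fw(f)|Z(f)|^r\ll\frac{H^{r-1}}{U^rV}\sum_g\sigma(g)M(g)^r
\le\frac{H^{r-1}}Vp^{n/4+o(1)}\|\sigma\|_2.
\end{equation}

To bound $\|\nu\|_2$, cover the range $|c|<p/2$ by the blocks $jH<c\le(j+1)H$, on
which $\psi(c)\ll(1+|j|)^{-2}$. The triangle inequality and translation invariance give
\begin{equation}\label{eq:nu}
\|\nu\|_2^2\ll\sum_g\Bigl(\sum_{c=1}^Hw(g-c)\Bigr)^2\le HE.
\end{equation}

To pass from $\nu$ to $\sigma$ we follow the idea of~\cite[Section~3]{Sha15}. Write
$g=(y,x)$, where $x\in\F_p$ is the constant term and $y\in\F_p^{n-1}$ lists the other
coefficients. The expansion of $\psi$ shows that
\[
\nu(y,x)=\sum_{|l|<L}\widehat\nu(y,l)\,\e(lx/p),\qquad
\widehat\nu(y,0)=\frac1L\sum_{x\in\F_p}w(y,x),
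\]
for certain coefficients $\widehat\nu(y,l)$. We have
$\tau_{\alpha_v}^{-1}(y,\omega x)=(\pi_vy,vx)$, where $\pi_v$ is a permutation of
$\F_p^{n-1}$. Therefore
\[
\sigma(y,\omega x)=\sum_{v\in\cV}\sum_{|l|<L}\widehat\nu(\pi_vy,l)\,\e(lvx/p).
\]
Since $|lv|<LH\le p/2$, distinct integers $lv$ remain distinct modulo $p$.
Parseval's identity gives
\[
\|\sigma\|_2^2=p\sum_y\sum_{|m|<p/2}
\Bigl|\sum_{\substack{v\in\cV,\ |l|<L\\ lv=m}}\widehat\nu(\pi_vy,l)\Bigr|^2.
\]

For $m\ne0$ the inner sum has at most $p^{o(1)}$ terms, by the divisor bound. By
Cauchy's inequality and~\eqref{eq:nu}, these $m$ contribute at most
\[
p^{1+o(1)}\sum_{v\in\cV}\sum_y\sum_{|l|<L}|\widehat\nu(\pi_vy,l)|^2
\le p^{o(1)}V\|\nu\|_2^2\le p^{o(1)}VHE.
\]
The term $m=0$ contributes at most
\[
pV^2\sum_y|\widehat\nu(y,0)|^2=\frac{pV^2}{L^2}E^*\ll\frac{V^2H^2}pE^*.
\]
As $V\le H$, we conclude that
\[
\|\sigma\|_2^2\le p^{o(1)}VH\Bigl(E+\frac{H^2}pE^*\Bigr).
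\]
We insert this in~\eqref{eq:cauchy} and use $H/V\ll p^{n/(2r)}$. This proves
Proposition~\ref{prop:amp}.

\subsection{The complete moment}
Now let $Y$ be the space of depressed polynomials, so that $n=d-1$, and let
$K(f)=\chi(\Disc(f))$. Property (D) holds because
$\Disc(\tau_\alpha f)=\alpha^{-d(d-1)}\Disc(f)$.

By~\eqref{eq:discP}, Lemma~\ref{lm:LL} and positivity, the left side of (M) is
\[
\ll\sum_{\substack{P\text{ monic}\\ \deg P=n}}
\Bigl|\sum_{u\in\cU}\varepsilon_u\chi(P(u))\Bigr|^{2r}
\le\sum_{\bu\in\cU^{2r}}\Bigl|\sum_{\substack{P\text{ monic}\\ \deg P=n}}\Psi_\bu(P)\Bigr|,
\]
where
\[
\Psi_\bu(P)=\prod_{i=1}^r\chi(P(u_i))\overline\chi(P(u_{r+i})).
\]
This is a Dirichlet character modulo the product of the distinct polynomials
$T-u_i$. If some value occurs exactly once among the $u_i$, then $\Psi_\bu$ is
non-principal by the Chinese remainder theorem, and Lemma~\ref{lm:Weil}(i) bounds
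the inner sum by $O(p^{n/2})$. There are $O(U^r)$ other vectors $\bu$. The total is
\[
\ll U^{2r}p^{n/2}+U^rp^n\ll U^{2r}p^{n/2}.
\]
So (M) holds, with a constant independent of $\chi$.

\subsection{Removing the translations}\label{sec:transl}
For $f=X^d+a_1X^{d-1}+\cdots+a_d$, put
\[
f^\flat(X)=f(X-a_1/d)=X^d+b_2X^{d-2}+\cdots+b_d.
\]
For every constant $c$, the polynomials $f+c$ and $f^\flat+c$ have the same
discriminant and the same factorisation type. Under the hypothesis of
Theorem~\ref{thm:mean}, $f^\flat-g^\flat$ is non-constant for distinct $f,g\in\cA$.
That theorem therefore follows from~\eqref{eq:ampmean}.

For Theorem~\ref{thm:cube}, let $\ba=(a_1,\ldots,a_{d-1})$ run over the $H^{d-1}$
vectors allowed in~\eqref{eq:G}, and put
\[
f_\ba=X^d+a_1X^{d-1}+\cdots+a_{d-1}X+N_d,\qquad
w(g)=\sharp\{\ba:~f_\ba^\flat=g\}.
\]
Then
\begin{equation}\label{eq:fibre}
\sum_{f\in\cG}K(f^\flat)=\sum_gw(g)Z(g),\qquad\sum_gw(g)=H^{d-1}.
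\end{equation}
We claim that
\begin{equation}\label{eq:energy}
E+\frac{H^2}pE^*\ll H^{d-1}\log p.
\end{equation}
Note that $b_j-a_j$ depends only on $a_1,\ldots,a_{j-1}$, and that
\[
b_2=a_2-\frac{d-1}{2d}a_1^2.
\]

Let $d\ge3$. Then $E\le E^*$, and $E^*$ counts the pairs $(\ba,\tilde\ba)$ with the
same $b_2,\ldots,b_{d-1}$. By Lemma~\ref{lm:congruence}, the equation for $b_2$ leaves
$O(H\log p)$ choices of $(a_1,\tilde a_1)$. There are $H^{d-2}$ choices of
$a_2,\ldots,a_{d-1}$, and these determine $\tilde a_2,\ldots,\tilde a_{d-1}$ in turn.
Since $H^2\le p$, we get~\eqref{eq:energy}.

Let $d=2$. Lemma~\ref{lm:congruence} gives $E\ll H\log p$, while $E^*=H^2$. Since
$H^3\le p$, we again get~\eqref{eq:energy}.

By H\"older's inequality, \eqref{eq:amp}, \eqref{eq:fibre} and~\eqref{eq:energy},
\begin{equation}\label{eq:final}
\begin{split}
\Bigl|\sum_{f\in\cG}K(f^\flat)\Bigr|
&\le H^{(d-1)(1-\frac1r)}
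\Bigl(H^{r-1+\frac{d-1}2}p^{\frac{(d-1)(r+1)}{4r}+o(1)}\Bigr)^{1/r}\\
&=H^{d-\frac{d+1}{2r}}p^{\frac{(d-1)(r+1)}{4r^2}+o(1)}.
\end{split}
\end{equation}
This proves Theorem~\ref{thm:cube}. The derivation of~\eqref{eq:final} applies to
any function $K$ on depressed polynomials that satisfies (D) and (M).

\section{Proof of Theorem~\ref{thm:artin}}

\subsection{Initial reduction}
In part (i), let $Y$ be the space of depressed polynomials, with $n=d-1$. Let
$Y^\circ$ be the open subset where $P_f$ is square-free. In part (ii), let $Y$ be the
space of trinomials $X^d+aX^k+b$, with $n=2$, and let $Y^\circ$ be given by $a\ne0$.
In both cases $Y^\circ$ is defined by the non-vanishing of a fixed integer
polynomial, and it is stable under dilations and under adding constants. By
hypothesis $r=ns$ with an integer $s\ge1$.

One case of (ii) is best removed first. By~\eqref{eq:Ptri}, the number of roots of
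$P_f$ of odd multiplicity is the same for all $f\in Y^\circ$. It is positive, because
$k$ is even whenever $e$ is. Suppose that this number is $1$ and that $\phi=\sgn$.
For $f\in Y^\circ(\F_p)$ we then have $P_f=(T-t)R^2$ with $t\in\F_p$ and
$R\in\F_p[T]$. We use~\eqref{eq:Stick} and~\eqref{eq:discP}, and
apply~\eqref{eq:Burgess} to the sum over $b$. This gives
\[
|\fS_\phi(\cT)|\le H^{2-\frac1r}p^{\frac{r+1}{4r^2}+o(1)}+O(H),
\]
which implies the required bound since $H\le p^{1/2}$. We exclude this case from
now on.

Let $K(f)=\phi(f)$ on $Y^\circ(\F_p)$, and $K(f)=0$ on the rest of $Y(\F_p)$.
Property (D) holds with $\eta_\alpha=1$. Our task is to prove (M).

\subsection{Essential branch points}
Let $\varrho$ be the representation with character $\phi$. Call a branch point of
$f$ \emph{essential} if the normal closure in $G_f$ of its inertia group fixes no
non-zero vector of $\varrho$.

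\begin{lemma}\label{lm:essential}
{\rm(a)} Every $f\in Y^\circ(\F_q)$ has at least $n$ essential branch points.

{\rm(b)} For $0\le i\le n$ and distinct $t_1,\ldots,t_i\in\overline\F_q$, there are
$O(q^{n-i})$ polynomials $f\in Y^\circ(\F_q)$ having all of $t_1,\ldots,t_i$ as branch
points.
\end{lemma}

\begin{proof}
In the setting of (i), $G_f=S_d$ by Lemma~\ref{lm:Sd}. Each of the $n$ branch points
gives a transposition, whose normal closure is $S_d$. This proves (a). At most
$q^{n-i}$ monic polynomials of degree $n$ in $\F_q[T]$ vanish at $t_1,\ldots,t_i$, so
(b) follows from Lemma~\ref{lm:LL}.

Now consider trinomials. For $\phi=\sgn$, the roots of $P_f$ of odd multiplicity are
essential, and we have arranged that there are at least two. Otherwise
$\dim\varrho\ge2$, $d\ge3$, $e=1$ and $G_f=S_d$. The $d-k$ roots of
$(T+b)^{d-k}-\kappa a^d$ are simple roots of $P_f$, hence essential. This is enough
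unless $k=d-1$. In that case inertia at $-b$ is generated by a $(d-1)$-cycle, whose
normal closure contains the alternating group. That group fixes no non-zero vector
in an irreducible representation of $S_d$ of dimension at least $2$. So $-b$ is a
second essential point, and (a) follows.

Part (b) is trivial for $i=0$. For $i=1$, each $a$ leaves at most $d-1$ values of
$b$. For $i=2$, either $-b\in\{t_1,t_2\}$ or
\[
(t_1+b)^{(d-k)/e}=(t_2+b)^{(d-k)/e}.
\]
The last equation in $b$ is non-trivial, as $t_1\ne t_2$ and $p>d$. So $b$ takes
$O(1)$ values. One of the $t_j$ differs from $-b$, and then
$\kappa a^{d/e}=(t_j+b)^{(d-k)/e}$ leaves $O(1)$ values of $a$.
\end{proof}

\begin{lemma}\label{lm:diag}
For all but $O(q^{ns})$ tuples $(f_1,\ldots,f_{2s})\in Y^\circ(\F_q)^{2s}$,
\[
\sum_{t\in\F_q}\phi(f_1+t)\cdots\phi(f_{2s}+t)\ll q^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $G\subseteq G_{f_1}\times\cdots\times G_{f_{2s}}$ be the Galois group over
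$\overline\F_q(T)$ of the compositum of the splitting fields of the $f_j+T$. It
surjects onto each factor. Suppose that some essential branch point of some $f_j$
is not a branch point of any $f_i$ with $i\ne j$. Its inertia group in $G$ is then
trivial in all coordinates but the $j$-th. The normal closure of this group in $G$
is its normal closure in $G_{f_j}$, placed in the $j$-th coordinate. This subgroup
fixes no non-zero vector of the external tensor product of $2s$ copies of
$\varrho$. Lemma~\ref{lm:Weil}(ii) then gives the stated bound.

It remains to count the other tuples. Let $m_j$ be the minimum of $n$ and the
number of branch points of $f_j$ that are branch points of some $f_i$ with $i<j$.
Define $m_j'$ in the same way with $i>j$. Every essential branch point is now
shared, so Lemma~\ref{lm:essential}(a) gives $m_j+m_j'\ge n$. Hence
$\sum_jm_j\ge ns$ or $\sum_jm_j'\ge ns$. Reversing the order of the tuple, we need
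only count the first kind.

Fix one of the $O(1)$ possible vectors $(m_j)$ and choose $f_1,f_2,\ldots$ in turn.
The polynomials already chosen have $O(1)$ branch points in all. So
Lemma~\ref{lm:essential}(b) leaves $O(q^{n-m_j})$ choices for $f_j$. The product of
these bounds is $O(q^{ns})$.
\end{proof}

\subsection{Stratification}
For $\bu\in\F_q^{2r}$ put
\[
\Sigma_q(\bu)=\sum_{f\in Y^\circ(\F_q)}\prod_{i=1}^{2r}\phi(f+u_i).
\]
Characters of $S_d$ are real. Interchanging summations, and using
Lemma~\ref{lm:diag} and $r=ns$, we find
\begin{equation}\label{eq:moment}
\begin{split}
\sum_{\bu\in\F_q^{2r}}|\Sigma_q(\bu)|^{2s}
&=\sum_{f_1,\ldots,f_{2s}\in Y^\circ(\F_q)}
\Bigl(\sum_{t\in\F_q}\prod_{j=1}^{2s}\phi(f_j+t)\Bigr)^{2r}\\
&\ll q^{ns+2r}+q^{2ns+r}\ll q^{ns+2r}.
\end{split}
\end{equation}

We now construct strata that do not depend on $p$, as in~\cite[Section~2.1]{Xu20}.
Work with $2$-adic sheaves over $\Z[1/N]$, where $d!\mid N$. Let
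$\cW\subseteq Y^\circ\times\A^{2r}$ be the open subscheme on which every
$\Disc(f+u_i)$ is invertible. For each $i$, the orderings of the roots of $f+u_i$
form a finite \'etale $S_d$-cover of $\cW$, and $\varrho$ attaches to it a lisse sheaf
of weight $0$. Let $\cL$ be the tensor product of these $2r$ sheaves, and let
$\mathrm{pr}:\cW\to\A^{2r}$ be the projection.

The sheaves $R^i\mathrm{pr}_!\cL$, $0\le i\le2n$, are constructible, and their
formation commutes with base change. By the Grothendieck trace formula, $\Sigma_q$
is the alternating sum of their trace functions. After enlarging $N$, generic
smoothness and Noetherian induction give a finite partition of
$\A^{2r}_{\Z[1/N]}$ into locally closed strata, each smooth of pure relative
dimension, on which all these sheaves are lisse. The partition, and a bound $C$ for
the total rank, depend only on $d$ and $r$ and on the finitely many choices of $Y$
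and $\phi$.

Let $p\nmid N$, and let $\cX$ be a connected component of the reduction of a stratum
modulo $p$. By Deligne~\cite[Th\'eor\`emes~3.3.1 and~3.4.1]{De80}, our sheaves are
mixed of integer weights on $\cX$ and have filtrations with lisse pure quotients.
So Lemma~\ref{lm:Xu} applies to $\Sigma_q$ on $\cX$.

Take $w=n+j$ with $1\le j\le n$. If $\dim\cX>2r-js$, the second alternative of that
lemma contradicts~\eqref{eq:moment}. Therefore the set
\[
\cE_j=\{\bu\in\cU^{2r}:~|\Sigma_p(\bu)|>Cp^{(n+j-1)/2}\}
\]
lies in the strata of relative dimension at most $2r-js$. The closures of these
strata are cut out by fixed equations. For large $p$ their reductions have bounded
degree and dimension at most $2r-js$. Lemma~\ref{lm:grid} gives
$\sharp\cE_j\ll U^{2r-js}$.

Trivially $\Sigma_p(\bu)\ll p^n$. Hence the left side of (M) is at most
\[
\sum_{\bu\in\cU^{2r}}|\Sigma_p(\bu)|
\ll\sum_{j=0}^nU^{2r-js}p^{(n+j)/2}\ll U^{2r}p^{n/2},
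\]
because $U^s\ge p^{ns/(2r)}=p^{1/2}$. This proves (M).

\subsection{Conclusion}
In part (i), the bound~\eqref{eq:final} now applies to $K$. Since
$P_{f^\flat}=P_f$, we have $K(f^\flat)=\phi(f)$ unless $P_f$ has a multiple root.
This never happens for $d=2$. For $d\ge3$, the discriminant of $P_f$ is a polynomial
of bounded degree in $a_1,\ldots,a_d$. It is non-zero, because $X^d-dX$ has the
distinct critical values $-(d-1)\zeta$ with $\zeta^{d-1}=1$. So it vanishes at
$O(H^{d-1})$ points of $\cG$. This error is absorbed in~\eqref{eq:cube}, as
$2r\ge d+1$.

In part (ii), apply~\eqref{eq:ampmean} with $n=2$ to the set of polynomials
$X^d+aX^k+N_2$ with $N_1<a\le N_1+H$. The terms of $\cT$ with $p\mid a$ contribute
$O(H)$. H\"older's inequality gives
\[
|\fS_\phi(\cT)|\le H^{1-\frac1{2r}}
\bigl(H^{2r-2}p^{\frac{r+1}r+o(1)}\bigr)^{\frac1{2r}}+O(H)
\le H^{2-\frac3{2r}}p^{\frac{r+1}{2r^2}+o(1)}.
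\]
This completes the proof of Theorem~\ref{thm:artin}.

\section{Deriving Theorems~\ref{thm:general}--\ref{thm:types} from
Theorems~\ref{thm:cube} and~\ref{thm:artin}}\label{sec:derive}

For the family $\cG$, choose $\gamma_0$ with
\[
\frac12-\frac1{d+1}=\frac{d-1}{2(d+1)}<\gamma_0<\min\{\gamma,\theta_d\},
\]
and put $H_0=\lfloor p^{\gamma_0}\rfloor$. Choose a multiple $r\ge d$ of $d-1$ so large
that $(d-1)/(2r)<\gamma_0$ and
\[
\delta_0=\frac1{2r}\Bigl((d+1)\gamma_0-\frac{(d-1)(r+1)}{2r}\Bigr)>0.
\]
For a cube of side $H_0$, the right side of~\eqref{eq:cube} is
$H_0^dp^{-\delta_0+o(1)}$. Apart from $O(H^{d-1}H_0)$ points, $\cG$ is a disjoint union
of such cubes. Thus, for any $0<\delta<\min\{\delta_0,\gamma-\gamma_0\}$,
Theorems~\ref{thm:cube} and~\ref{thm:artin}(i) give
\[
\fS_\chi(\cG)\ll H^dp^{-\delta},\qquad\fS_\phi(\cG)\ll H^dp^{-\delta}.
\]
The first bound, with the quadratic character and~\eqref{eq:Stick}, proves
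Theorem~\ref{thm:general}.

For $\cT$, choose $1/3<\gamma_0<\min\{\gamma,1/2\}$ and an even $r\ge4$ with
$3\gamma_0>1+1/r$. The same subdivision and Theorem~\ref{thm:artin}(ii) give
\[
\fS_\phi(\cT)\ll H^2p^{-\delta}\qquad\text{for}\quad
0<\delta<\min\Bigl\{\frac{3\gamma_0-1-1/r}{2r},\ \gamma-\gamma_0\Bigr\}.
\]
The case $\phi=\sgn$ is Theorem~\ref{thm:trinomial}.

Finally, orthogonality of the irreducible characters of $S_d$ gives
\[
\pi(\cF;\lambda)=c(\lambda)\sum_\phi\phi(\lambda)\fS_\phi(\cF).
\]
The trivial character counts the square-free members of $\cF$. By~\eqref{eq:discP},
at most $d-1$ values of the constant term are excluded once the other coefficients
are fixed. So this count is $\sharp\cF\,(1+O(1/H))$ for $\cF\in\{\cG,\cT\}$. The other
characters have just been estimated, and Theorem~\ref{thm:types} follows.

\end{document}
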